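\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\p{\partial}
\def\ve{\varepsilon}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\C{\mathcal C}

\begin{document}

\title{\bf On the dynamic instability of the strong oblique shock wave for the full Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

We study the stability in time of the strong oblique shock attached to a wedge in a supersonic stream. The gas is polytropic and obeys the 2-D full Euler system. Courant and Friedrichs recorded the belief that this shock is unstable and noted that a proof was missing. We show that the nonlinear initial-boundary value problem for an attached strong shock is overdetermined. For a dense $G_\delta$ set of smooth compatible perturbations of the state behind the shock, no attached solution exists on any time interval. This holds for every adiabatic exponent, every supersonic stream and every wedge angle below detachment. The solutions excluded are entropy solutions with a regular front and three time derivatives, and they need only be H\"older continuous at the tip. The same conclusion holds for the strong regular reflection of a shock at a wall.

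\section*{\S 1. Introduction}

We ask whether the strong shock attached to a wedge can survive a small disturbance in time. Below the detachment angle, the jump conditions and the entropy condition allow two steady straight shocks at the tip, a weak one and a strong one. Prandtl [21] conjectured that only the weak one is realized. Courant and Friedrichs [9, \S123] report the usual explanation, that the strong shock is unstable, and point out that it had not been proved. Von Neumann [20] met the same alternative in the regular reflection of a shock. The history is told in [4].

Steady 2-D perturbations do not decide the matter, because both transonic branches persist under suitable downstream conditions [5, 8, 24]. For potential flow, Elling and Liu [14] and Bae, Chen and Feldman [1] constructed self-similar solutions that tend to the weak shock. Li, Xu and Yin [16] observed that the steady 3-D potential problem for a strong shock is overdetermined. For the time-dependent Euler system, the stability results known to us concern the linearized equations [2, 3, 23]. Our purpose is to prove the instability for the nonlinear system.

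The full Euler system is
$$
\p_tW+\p_xF_1(W)+\p_yF_2(W)=0,\qquad W=(\rho,\rho u,\rho E),\quad F_i=u_iW+p\,(0,e_i,u_i),\eqno(1.1)
$$
where $p=(\gamma-1)\rho(E-\frac12|u|^2)$ and $\gamma>1$. With $S=\frac1{\gamma-1}\log(p\rho^{-\gamma})$, the entropy inequality reads
$$
\p_t(\rho S)+\mathrm{div}(\rho uS)\ge0.\eqno(1.2)
$$

It suffices to consider one face of the wedge, which we place on $\{y=0,\ x>0\}$. The steady shock is the ray $y=x\tan\sigma$. It separates the incoming state $W_-$ from a constant state $W_+$ in
$$
\Omega=\{(x,y):0<y<x\tan\sigma\}.
$$
We choose units so that $W_+$ has density $1$, sound speed $1$ and velocity $u_+=(M,0)$. Let $\beta$ be the angle between the incoming velocity and the shock. Then $0<\sigma<\beta<\frac\pi2$, and the stream is deflected by $\beta-\sigma$. Along the shock polar of a fixed stream, the deflection rises to the detachment angle and then falls. The shock is \emph{strong} if it lies on the falling part:
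$$
\frac{d}{d\beta}(\beta-\sigma)<0.\eqno(1.3)
$$

At $t=0$ we disturb the gas behind the shock. The perturbations are taken from the Fr\'echet space
$$
\mathscr V=\big\{V_0\in C^\infty(\mathbb R^2;\mathbb R^4):\ \mathrm{supp}\,V_0\subset\overline\Omega\cap\{x\le1\}\big\}.
$$
They vanish to infinite order on the wall, on the shock and at the tip, so all compatibility conditions hold. The incoming flow crosses the shock supersonically and stays equal to $W_-$. The unknowns are the front $y=\chi(t,x)$ and the flow $W$ below it. They must satisfy
\begin{align}
&W=W_++V_0,\qquad \chi=x\tan\sigma&&\text{at }t=0,\tag{1.4}\\
&u_2=0&&\text{on }y=0,\tag{1.5}\\
&F_2(W)-F_2(W_-)=\chi_t(W-W_-)+\chi_x\big(F_1(W)-F_1(W_-)\big)&&\text{on }y=\chi,\tag{1.6}\\
&\chi(t,0)=0.&&\tag{1.7}
\end{align}
Condition (1.7) says that the shock remains attached.

\medskip\noindent{\bf Definition 1.1.} Let $r_0,K>0$ and $0<\alpha\le1$. An \emph{attached solution with constants $(r_0,K,\alpha)$} is a pair $(W,\chi)$, defined for $0\le t\le r_0$, $0\le x\le r_0$, $0\le y\le\chi(t,x)$, with the following properties.

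(i) $W$ is continuous, $\rho,p>0$, and $\chi>0$ for $x>0$. Relations (1.1)--(1.2) hold in the interior in the sense of distributions, and (1.4)--(1.7) hold pointwise.

(ii) Write $\chi=(1+\phi)x\tan\sigma$ and $V(t,x,y)=W(t,x,(1+\phi)y)-W_+$ for $(x,y)\in\overline\Omega$. Then for $x>0$
$$
\sum_{j\le3}|\p_t^jV|+\sum_{i+j\le20}|(x\p_x)^i\p_t^j\phi|\le Kx^\alpha.\eqno(1.8)
$$

Our main result is the following.

\medskip\noindent{\bf Theorem 1.1.} {\it Let $\gamma>1$, and let the steady shock be strong. There is a dense $G_\delta$ set $\mathscr G\subset\mathscr V$ such that, for $V_0\in\mathscr G$, problem (1.1)--(1.2), (1.4)--(1.7) has no attached solution, whatever the constants $(r_0,K,\alpha)$. The same is true within the subspace of $\mathscr V$ in which only the pressure is perturbed.}

\medskip\noindent{\bf Corollary 1.2.} {\it Consider a plane shock regularly reflected at a plane wall, with the strong reflected shock. In the frame of the reflection point, perturb the state behind the reflected shock by $V_0\in\mathscr G$. Then the regular reflection cannot be continued for any positive time as a solution with the properties of Definition 1.1 behind the reflected shock.}

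\medskip
Here a continuation is a flow in which the incident shock and its two adjacent states are unchanged, and the reflected shock issues from the foot of the incident one.

\medskip\noindent{\bf Remark 1.1.} {\it The set $\mathscr G$ contains data that are arbitrarily small in $C^\infty$. Theorem 3.1 below gives a more precise statement, which also covers a single small pressure bump supported inside $\Omega$. The complement of $\mathscr G$ is dense too: if $V_0$ vanishes near the tip, the steady shock is a solution there for a short time.}

\medskip\noindent{\bf Remark 1.2.} {\it Definition 1.1 asks for no smallness and for no space derivative of the flow. It allows unbounded vorticity along the wall and a front that is only $C^{1,\alpha}$ at the tip, with $\alpha$ arbitrarily small. Requiring the tip value to be $W_+$ is no restriction. For a continuous flow with an attached $C^1$ front, the steady jump and slip conditions hold at the tip, and their strong solution is isolated.}

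\medskip\noindent{\bf Remark 1.3.} {\it Apart from making $W_+$ subsonic, (1.3) enters only through the sign of the exponent $\lambda$ in (2.3), which changes exactly at the detachment angle. Formally, the flow near the tip has a mode of size $x^{-\lambda}$. This mode is unbounded for a strong shock. For a weak transonic shock it is H\"older continuous, so (1.8) permits it.}

\medskip\noindent{\bf Remark 1.4.} {\it We do not describe the flow that replaces the strong shock, and we do not exclude solutions rougher than (1.8). The nonlinear stability of the weak shock is not treated here.}

\medskip
We now compare Theorem 1.1 with the closest earlier work. Blokhin, Tkachev and Baldan [3] studied the linearized Euler equations around the strong shock on a thin wedge and met solvability conditions on the data. The weak shock is linearly stable by [2], and Teshukov [23] gave a linear analysis of regular reflection. Thus the presence of a linear obstruction is not our discovery. What is new is that the obstruction survives in the nonlinear equations, on the whole strong branch. Elling [12, 13] proved nonlinear non-existence theorems for strong reflections in self-similar potential flow, where the equation is scalar and a maximum principle is available. For steady potential flow past 3-D wedges, the weak transonic shock is stable [6, 7].

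Let us describe the proof. From [16] we take the idea of proving instability by counting conditions. If the requirement at the edge is relaxed, the other conditions already determine the solution, so that requirement is one too many. In [16] the surplus is a function of the coordinate along the edge of a 3-D wedge. The tip of a 2-D wedge is a point, but in space-time it is a line, and we let time play the part of the edge coordinate.

Two further steps are needed. First, the flow carries vorticity and entropy, so it has no potential and separation of variables fails. We test the conservation laws with sound waves reflected in the wall, as in the global relations of Fokas [15]. This removes the interior unknowns and leaves one difference equation for the Laplace transform of the front. We solve it by the method of Malyuzhinets [19]. The result is a bound for the front and an explicit solvability condition.

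Second, one must show that the surplus condition really fails; in the steady setting this was left open in [16, Remark 1.2]. We prove that the nonlinear terms are negligible compared with the data. The tools are the relative entropy method of Dafermos and DiPerna [10, 11] and a weighted estimate for the pressure near the tip.

The paper is arranged as follows. \S2 collects facts on the steady shock and on two special functions. In \S3 we straighten the front and state Theorem 3.1. The difference equation is derived in \S4 and solved in \S5. In \S6 we estimate the flow behind the shock, and in \S7 we prove the main results. One algebraic computation is placed in the Appendix.

We write $[f]=f(W_+)-f(W_-)$. Positive constants $C,c$ depend only on the steady shock, $K$ and $\alpha$, and $f\asymp g$ means $cg\le f\le Cg$. The dot product is bilinear. For a complex variable $\zeta$ we always put $\nu=\Im\zeta$.

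\section*{\S 2. Some preliminaries}

Let $m=M\sin\sigma\in(0,1)$ and $w=M\cos\sigma$ be the normal and tangential velocities behind the steady shock. Let $B$ be the inverse square of the normal Mach number ahead of it. The normal shock relations [9] give
$$
\rho_-=\frac{(\gamma+1)m^2}{2+(\gamma-1)m^2}=1-\frac{2(1-B)}{\gamma+1},\qquad
B=\frac{2\gamma m^2-\gamma+1}{2+(\gamma-1)m^2}.\eqno(2.1)
$$

\noindent{\bf Lemma 2.1.} {\it One has $0<B<m^2$. Condition (1.3) is equivalent to $Bw^2<1-M^2$, and in particular it implies $M<1$.}

\medskip\noindent{\bf Proof.} By (2.1), $m^2-B=(\gamma-1)(1-m^2)^2/(2+(\gamma-1)m^2)>0$.

Let $\rho_-$ denote the density ratio along the polar. Then $\tan\sigma=\rho_-\tan\beta=m/w$ and $dB/d\beta=-2B\cot\beta$. Differentiating and using (2.1), we get
\begin{align*}
(1+\tan^2\sigma)\Big(\frac{d\sigma}{d\beta}-1\Big)&=\rho_-(1-\rho_-)\tan^2\beta-(1-\rho_-)-\frac{4B}{\gamma+1}\\
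&=\frac{2}{\gamma+1}\Big(\frac{1-m^2}{w^2}-1-B\Big).
\end{align*}
Since $M^2=m^2+w^2$, the lemma follows.\qed

\medskip
From now on the shock is strong. Put $b=\sqrt{1-M^2}$ and $b_n=\sqrt{1-m^2}=\sqrt{b^2+w^2}$. Define $\omega\in(0,\frac\pi2)$, $k>1$ and $\kappa>0$ by
$$
b_n\cos\omega=\cos\sigma,\qquad b_n\sin\omega=b\sin\sigma,\qquad k=\frac{\pi}{2\omega},\qquad\kappa=\frac M{b^2}.\eqno(2.2)
$$
The numbers $g_{1,2}=m\pm\sqrt{m^2-B}$ are positive. Set
$$
\theta_j=\arctan\frac{g_jw}{b},\qquad\lambda=\frac{\pi/2-\theta_1-\theta_2}{\omega},\qquad a=\frac12\min(\lambda,1).\eqno(2.3)
$$
Since $\tan\theta_1\tan\theta_2=Bw^2/b^2$, Lemma 2.1 shows that $0<\lambda<k$. The shock will be represented by the function
$$
P(\zeta)=\prod_{j=1,2}\big(b\sin\zeta+g_j(b_n+w\cos\zeta)\big).\eqno(2.4)
$$
This is the Lopatinskii determinant of the shock (compare [18]). A factorization of this kind goes back to Lighthill [17].

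\medskip\noindent{\bf Lemma 2.2.} {\it There is $\omega_0>0$ with $4\omega_0<\min(\omega,\frac\pi2-\omega)$ such that $|P(\zeta)|\asymp e^{2|\nu|}$ for $-4\omega_0\le\Re\zeta\le\pi+4\omega_0$. The continuous argument of $P(\omega+i\nu)$ that vanishes at $\nu=0$ tends to $\pi-2\omega-\theta_1-\theta_2$ as $\nu\to+\infty$.}

\medskip\noindent{\bf Proof.} The $j$-th factor is a positive multiple of $\sin(\zeta+\theta_j)+c_j$, where $c_j=(b_n/w)\sin\theta_j>\sin\theta_j$. Suppose that it vanishes at a point with $0\le\Re\zeta\le\pi$. Taking imaginary parts, we see that either $\zeta$ is real or $\Re\zeta+\theta_j=\frac\pi2$. In the first case $\sin(\zeta+\theta_j)\ge-\sin\theta_j$, and in the second $\sin(\zeta+\theta_j)=\cosh\nu$. Both are impossible. Since $|P|\asymp e^{2|\nu|}$ for large $|\nu|$, the first assertion follows.

On $\Re\zeta=\omega$ each factor has positive real part, because $0<\omega+\theta_j<\pi$. Its argument therefore tends to $\frac\pi2-\omega-\theta_j$.\qed

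\medskip\noindent{\bf Lemma 2.3.} {\it There is an even holomorphic function $Y$ on $|\Re\zeta|\le2\omega+3\omega_0$ such that $|Y(\zeta)|\asymp e^{(k+\lambda-2)|\nu|}$ and
$$
G(\zeta):=P(\omega+\zeta)Y(\zeta+\omega)=P(\omega-\zeta)Y(\zeta-\omega)\qquad\text{for }|\Re\zeta|\le\omega+3\omega_0.\eqno(2.5)
$$
The function $G$ is even, $|G(\zeta)|\asymp e^{(k+\lambda)|\nu|}$, and $G(i\nu)>0$ for real $\nu$.}

\medskip\noindent{\bf Proof.} Let $h(\zeta)=\log P(\omega-\zeta)-\log P(\omega+\zeta)$, with $h(0)=0$. By Lemma 2.2 this function is odd and holomorphic for $|\Re\zeta|\le\omega+4\omega_0$, and $h(+i\infty)=-2i\omega(k+\lambda-2)$. Also $|h'|\le Ce^{-|\nu|}$, because $P'/P=\mp2i+O(e^{-|\nu|})$ as $\nu\to\pm\infty$. Define
$$
Y_1(\zeta)=\frac1{4\omega i}\int_{\Re\zeta'=c_0}h'(\zeta')\tan k(\zeta-\zeta')\,d\zeta',\qquad|c_0|\le\omega+4\omega_0,\quad|\Re\zeta-c_0|\le\omega-\omega_0.
$$
The value does not depend on $c_0$. Hence $Y_1$ is holomorphic on the required strip. It is odd, and it is real on the real axis.

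For $\Re\zeta=0$, compute $Y_1(\zeta\pm\omega)$ with $c_0=\pm\omega_0$. Both kernels equal $\cot k(\zeta'-\zeta)$, so the residue theorem gives $Y_1(\zeta+\omega)-Y_1(\zeta-\omega)=h'(\zeta)$. Next, $|\tan k(\zeta-\zeta')-i|\le C\min(1,e^{-2k(\nu-\nu')})$. Therefore
$$
Y_1(\zeta)=\frac{h(+i\infty)}{2\omega}+O(e^{-\nu})=-i(k+\lambda-2)+O(e^{-\nu})\qquad(\nu\ge0).
$$
The function $Y=\exp\int_0^\zeta Y_1$ is thus even and has the stated size. The two sides of (2.5) have the same logarithmic derivative and agree at $\zeta=0$, so they are equal. Finally $G$ is even and real on the real axis, hence real on the imaginary axis. It has no zeros, and $G(0)>0$.\qed

\medskip\noindent{\bf Lemma 2.4.} {\it For $f\in C_0^\infty(\Omega)$ there is $v\in C^\infty(\mathbb R^2)$, even in $y$, with $b^2v_{xx}+v_{yy}=f$ in $\Omega$ and}
$$
\int_\Omega\big(x^{2-a}|\nabla^2v|^2+x^{-a}|\nabla v|^2\big)+\int_0^\infty x^{1-a}|\nabla v(x,x\tan\sigma)|^2dx\le C\int_\Omega x^{2-a}f^2 .
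$$

\noindent{\bf Proof.} Extend $f$ evenly in $y$ and convolve it with the fundamental solution. Let $r=\sqrt{x^2+y^2}$, so that $r\asymp x$ in $\Omega$. By Stein's theorem [22], a Calder\'on--Zygmund operator on $\mathbb R^2$ with a smooth homogeneous kernel is bounded on $L^2(r^\ell dxdy)$ for $|\ell|<2$. With $\ell=2-a$ this bounds $\nabla^2v$ in the whole plane. Since $\nabla v=O(1/r)$ at infinity, Hardy's inequality in $r$ bounds $\nabla v$. The trace term follows from the embedding $H^1\subset L^\infty$ on each circle $r=\mathrm{const}$.\qed

\section*{\S 3. Reformulation of the problem and a detailed form of Theorem 1.1}

We straighten the front by using $y/(1+\phi)$ as a new variable, again called $y$. The flow is then described by $V$ on the fixed sector $\Omega$. Put
$$
\psi=\chi-x\tan\sigma,\qquad\Psi=\frac{|\psi|}{x}+|\psi_x|+|\psi_t|,\qquad A_i=F_i'(W_+),\qquad\tilde F_i=F_i(W)-F_i(W_+).
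$$
We work near the tip, where $V$ and $\Psi$ are small by (1.8).

Since $[F_2]=\tan\sigma\,[F_1]$, condition (1.6) takes the form
$$
\tilde F_2-\chi_tV-\chi_x\tilde F_1=\psi_t[W]+\psi_x[F_1].\eqno(3.1)
$$
On the wall, $\tilde F_2=(0,0,p-p_+,0)$. Let $\Phi$ be a $C^1$ vector function, supported near the tip and near $t=0$, whose third component vanishes on $y=0$. The divergence theorem and the change of variable give
\begin{align}
&\iiint\big\{(V+Q_0)\cdot\Phi_t+(A_1V+Q_1)\cdot\Phi_x+(A_2V+Q_2)\cdot\Phi_y\big\}+\int_\Omega V_0\cdot\Phi|_{t=0}\notag\\
&\qquad=\iint\big(\psi_t[W]+\psi_x[F_1]\big)\cdot\Phi|_{y=x\tan\sigma}\,dxdt.\tag{3.2}
\end{align}
Here $Q_0=\phi V$, $Q_1=(1+\phi)\tilde F_1-A_1V$ and $Q_2=\tilde F_2-A_2V-y\phi_tV-y\phi_x\tilde F_1$. Thus $Q=(Q_0,Q_1,Q_2)$ satisfies
$$
|Q|\le C|V|(|V|+\Psi).\eqno(3.3)
$$
The matrix $\sin\sigma A_1-\cos\sigma A_2$ has the nonzero eigenvalues $m,m,m\pm1$. Hence (3.1) also gives
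$$
|V|\le C\Psi\qquad\text{on }y=x\tan\sigma.\eqno(3.4)
$$

Let $p'(V)$, $u'(V)$, $S'(V)$ be the differentials of $p,u,S$ at $W_+$, applied to $V$. The linearized Euler equations say that
$$
p'(A_iV)=u_{+,i}\,p'(V)+u_i'(V),\qquad u'(A_iV)=u_{+,i}\,u'(V)+p'(V)e_i.\eqno(3.5)
$$
The relative entropy and its flux are
\begin{align*}
\eta&=\frac{p-\rho}{\gamma-1}+\frac12\rho|u-u_+|^2-\frac1\gamma\rho(S-S_+)+\frac1\gamma,\\
q&=\eta u+(p-p_+)(u-u_+).
\end{align*}
In the original variables, (1.1)--(1.2) imply $\p_t\eta+\mathrm{div}\,q\le0$. Taylor expansion gives
$$
\eta=\tfrac12\big(p'^2+|u'|^2+\tfrac{\gamma-1}{\gamma^2}S'^2\big)+O(|V|^3),\qquad q_1=M\eta+p'u_1'+O(|V|^3).
$$
Since $M>0$ and $\kappa(1-M)<\frac12$, we have for small $V$
$$
\eta+\kappa q_1\ge c|V|^2,\qquad q_1\ge c|V|^2-Cp'(V)^2.\eqno(3.6)
$$
Let $\bar\eta(t,x)$ and $\bar q(t,x)$ be the integrals of $\eta$ and $q_1$ across the gas, from the wall to the front. On the wall $q_2=0$, and on the front (3.4) applies. Therefore
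$$
\p_t\bar\eta+\p_x\bar q\le C\Psi^2,\qquad\bar\eta+|\bar q|\le Cx,\eqno(3.7)
$$
the first inequality holding in the sense of distributions.

We next choose the shape of the perturbation. The function
$$
\mathcal K(x,y)=\int_{\mathbb R}\frac{\cosh k\nu}{G(i\nu)}\,(1+M\cosh\nu)\,e^{-x(M+\cosh\nu)/b^2}\cos\frac{y\sinh\nu}{b}\,d\nu
$$
is continuous for $x>0$ and positive on $y=0$. So we can fix $v_*\in C_0^\infty(\Omega\cap\{x<2\})$ with
$$
\int_\Omega v_*\mathcal K>0,\qquad\text{and we put}\quad V_*=(0,0,0,v_*).\eqno(3.8)
$$
This perturbation changes only the pressure. For a large parameter $\mu$, set
$$
\ve=e^{-(\log\mu)^2},\qquad T=2(\log\mu)^2.
$$

\noindent{\bf Theorem 3.1.} {\it Given $(r_0,K,\alpha)$, there is $\mu_0$ with the following property. Suppose that $\mu\ge\mu_0$ and that $V_0\in\mathscr V$ satisfies
$$
\sup_{\Omega\cap\{x\le2T/\kappa\}}\big|V_0(x/\mu,y/\mu)-\ve V_*(x,y)\big|<\ve^2.\eqno(3.9)
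$$
Then there is no attached solution with constants $(r_0,K,\alpha)$.}

\medskip\noindent{\bf Remark 3.1.} {\it The theorem applies to $V_0=\ve V_*(\mu x,\mu y)$. These data are supported inside $\Omega$ and tend to zero in $C^\infty$ as $\mu\to\infty$.}

\medskip
In \S4--\S6 we assume that (3.9) holds and that such a solution exists. We use the scale invariance of the problem to replace $V$, $\phi$ and $V_0$ by their values at $(t,x,y)/\mu$. Put
$$
\tau=t+\kappa x,\qquad d=\min(1,x),\qquad\delta=T^2\mu^{-\alpha}.
$$
For large $\mu$ the solution is defined on the window $\{t\ge0,\ x>0,\ \tau\le2T\}$. Unless stated otherwise, double integrals $dxdt$ and triple integrals $dydxdt$ are taken over this window. There (1.8) gives
$$
|\p_t^jV|\le C\delta\quad(j\le3),\qquad|d^i\p_x^i\p_t^j\psi|\le C\delta d^{1+\alpha}\quad(i+j\le20).\eqno(3.10)
$$
In particular $\Psi\le C\delta d^\alpha$. The symbol $o(1)$ refers to $\mu\to\infty$ and is uniform over all such solutions. Note that $T^n\delta^c=o(1)$ for all fixed $n,c>0$.

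The nonlinear terms are measured by the finite numbers
$$
\N=\iiint(1+x^{a-2})e^{-\tau}\big(|V|^2+\Psi^2\big),\qquad\X=\ve+\N.\eqno(3.11)
$$
Because $e^{-T}=\ve^2$, the far part of the window is negligible:
$$
\iiint_{\tau\ge T}(1+x^{a-2})e^{-\tau}\le\ve^{3/2},\qquad\iiint_{\tau\ge T}e^{-3\tau/2}\le\ve^2.\eqno(3.12)
$$
We fix a cut-off $\vartheta=\vartheta_0(\tau-T)$, where $0\le\vartheta_0\le1$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$.

\section*{\S 4. On the cut-off problem and its difference equation}

Let $\Re s=1$. For $\zeta\in\mathbb C$ put
$$
\xi=\Big(\frac{s}{b^2}(M+\cos\zeta),\ \frac sb\sin\zeta\Big),\qquad s_0=s+M\xi_1=\frac s{b^2}(1+M\cos\zeta).\eqno(4.1)
$$
Then $s_0^2=\xi\cdot\xi$. Define $\ell\in\mathbb C^4$ by $\ell\cdot V=s_0p'(V)-\xi\cdot u'(V)$. By (3.5),
$$
\ell\cdot(s+\xi_1A_1+\xi_2A_2)V=0\qquad\text{for all }V.\eqno(4.2)
$$
Let $\Phi_\zeta=\ell\,e^{-st-\xi_1x-\xi_2y}$. The third component of $\ell$ is $-\xi_2$, which is odd in $\zeta$. Hence the third component of $\Phi_\zeta+\Phi_{-\zeta}$ vanishes on the wall.

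Introduce
$$
z(\zeta)=\frac s{b^2}\Big(M+\frac{\cos\zeta}{\cos\omega}\Big),\qquad\Lambda(\zeta)=\Re z(\zeta)-\kappa=\frac{\Re(s\cos\zeta)}{b^2\cos\omega}.\eqno(4.3)
$$
By (2.2), $\xi_1\pm\xi_2\tan\sigma=z(\zeta\mp\omega)$. Our unknown is the transform of the cut-off front,
$$
\hat\psi(s,z)=\iint e^{-st-zx}\vartheta\psi\,dxdt,\qquad Z(\zeta)=\hat\psi(s,z(\zeta)).
$$
The function $Z$ is entire and even.

\medskip\noindent{\bf Proposition 4.1.} {\it Let
$$
R(\zeta)=P(\omega-\zeta)Z(\zeta-\omega)+P(\omega+\zeta)Z(\zeta+\omega),\eqno(4.4)
$$
and let $R_*(\zeta)=b^4[p]^{-1}s^{-2}\int_\Omega V_*\cdot(\Phi_\zeta+\Phi_{-\zeta})|_{t=0}$. If $\Lambda_0=\min_\pm\Lambda(\zeta\pm\omega)\ge0$, then}
\begin{align}
|R(\zeta)-\ve R_*(\zeta)|&\le Ce^{2|\nu|}(1+\Lambda_0)^{a-2}(\N+\ve^{3/2}),\tag{4.5}\\
|R(\zeta)|&\le Ce^{2|\nu|}(1+\Lambda_0)^{a-2}\X.\tag{4.6}
\end{align}

\noindent{\bf Proof.} Insert $\vartheta(\Phi_\zeta+\Phi_{-\zeta})$ in (3.2). By (4.2), the terms linear in $V$ cancel unless a derivative falls on $\vartheta$.

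On the right-hand side, replace $\vartheta\psi_t$ and $\vartheta\psi_x$ by $(\vartheta\psi)_t$ and $(\vartheta\psi)_x$, and integrate by parts. There are no boundary terms, since $\psi=0$ at $t=0$ and, by attachment, at $x=0$. Lemma A.1 shows that the result is $[p]s^2b^{-4}R(\zeta)$.

Thus $[p]s^2b^{-4}(R-\ve R_*)$ is a sum of three kinds of terms:

(a) the initial integral of $\vartheta(V_0-\ve V_*)$;

(b) the integral of $\vartheta Q$ against the derivatives of $\Phi_{\pm\zeta}$;

(c) the terms containing a derivative of $\vartheta$.

For $|y|\le x\tan\sigma$ we have $\Re(\xi_1x+\xi_2y)\ge(\kappa+\Lambda_0)x$. Also $(1+\Lambda_0)^{2-a}e^{-\Lambda_0x}\le C(1+x^{a-2})$. Hence
$$
|\Phi_{\pm\zeta}|+|\nabla_{t,x,y}\Phi_{\pm\zeta}|\le C|s|^2e^{2|\nu|}(1+\Lambda_0)^{a-2}(1+x^{a-2})e^{-\tau}.
$$
We bound (a) by (3.9), (b) by (3.3) and (3.11), and (c) by (3.12) together with $|\psi|\le Cx$. This proves (4.5). The same bound for $\Phi_{\pm\zeta}$ controls $R_*$, and (4.6) follows.\qed

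\section*{\S 5. The solvability condition and estimates of the front}

We now treat (4.4) as an equation for $Z$. It determines $Z$, and it also imposes a condition on $R$.

\medskip\noindent{\bf Proposition 5.1.} {\it (i) For $s=1$,
$$
\int_{\mathbb R}\frac{\cosh k\nu}{G(i\nu)}\,R(i\nu)\,d\nu=0.\eqno(5.1)
$$
(ii) For $\Re s=1$ and $\Re z=\kappa+L$ with $L\ge0$,}
$$
|\hat\psi(s,z)|\le C|s|^3(1+L)^{a-2}\X.\eqno(5.2)
$$

\noindent{\bf Proof.} We proceed in four steps.

\smallskip
{\bf Step 1. Choice of a contour.} Let $\varphi(\nu)=\arctan(\Im s\,\tanh\nu)$. This function is odd and monotone, $|\varphi|<\frac\pi2$, and $|\varphi'|\le|s|$. We have
$$
\Re(s\cos\zeta)=\varpi(\nu)\cos\big(\Re\zeta-\varphi(\nu)\big),\qquad\cosh\nu\le\varpi(\nu)\le|s|\cosh\nu,\eqno(5.3)
$$
where $\varpi^2=\cosh^2\nu+(\Im s)^2\sinh^2\nu$. Put $c_1=2(\omega+2\omega_0)/\pi<1$, and let $\C$ be the curve $c_1\varphi(\nu)+i\nu$, $\nu\in\mathbb R$, oriented upwards. On the curved strip $\Sigma=\C+[-\omega-\omega_0,\omega+\omega_0]$,
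$$
|\Re\zeta|\le2\omega+3\omega_0,\qquad|\Re\zeta-\varphi(\nu)|\le\frac\pi2-\omega_0,\qquad\Lambda(\zeta)\ge ce^{|\nu|}.\eqno(5.4)
$$

{\bf Step 2. The solvability condition.} Set
$$
X(\zeta)=e^{-ik\zeta}\frac{Z(\zeta)}{Y(\zeta)}\quad\text{on }\Sigma,\qquad H(\zeta)=-ie^{-ik\zeta}\frac{R(\zeta)}{G(\zeta)}\quad\text{on }\C+[-\omega_0,\omega_0].
$$
Since $k\omega=\frac\pi2$, equations (4.4) and (2.5) become
$$
X(\zeta+\omega)-X(\zeta-\omega)=H(\zeta).\eqno(5.5)
$$
By (4.6), (5.4) and Lemma 2.3,
$$
|H(\zeta)|\le Ce^{-(\lambda-a)|\nu|}\X.\eqno(5.6)
$$
The front is attached and has bounded slope, so $|\psi|\le Cx$. By (5.4) this gives $|Z|\le Ce^{-2|\nu|}$ on $\Sigma$, and hence $|X|\le Ce^{-\lambda|\nu|}$. As $\lambda>0$, the function $X$ decays at both ends of $\Sigma$.

Cauchy's theorem on $\C+[-\omega,\omega]$ and (5.5) now give $\int_\C H\,d\zeta=0$. For $s=1$ the curve $\C$ is the imaginary axis. Since $R$ and $G$ are even, we obtain (5.1).

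\smallskip
{\bf Step 3. The estimate in a strip.} Let $\zeta\in\C+[-\omega,\omega]$ with $\nu\ge0$. Choose $\C'=\C\pm\omega_0$ so that the horizontal distance from $\zeta$ to $\C'$ is at most $\omega-\omega_0$. The function $(1-e^{2ik(\zeta'-\zeta)})^{-1}$ has period $2\omega$ in $\zeta'$, and its only pole in $\C'+[-\omega,\omega]$ is $\zeta'=\zeta$. Multiply it by $X(\zeta')$ and integrate around that strip. By (5.5),
$$
X(\zeta)=-\frac1{2\omega}\int_{\C'}\frac{H(\zeta')}{1+e^{2ik(\zeta'-\zeta)}}\,d\zeta'.\eqno(5.7)
$$

If $|\nu'-\nu|\le\omega_0/(2|s|)$, then $|\Re(\zeta'-\zeta)|\le\omega-\omega_0/2$, so the denominator is bounded below. Otherwise its modulus is at least $|1-e^{2k(\nu-\nu')}|$. In both cases the kernel is at most $C|s|\min(1,e^{-2k(\nu-\nu')})$.

Since $0<\lambda-a<2k$, (5.6) bounds the integrand in (5.7) by
$$
C|s|e^{-(\lambda-a)\nu}e^{-c|\nu-\nu'|}\X.
$$
The real part of $\zeta'$ has total variation at most $\pi$ on $\C'$. Therefore $|X(\zeta)|\le C|s|e^{-(\lambda-a)\nu}\X$, that is,
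$$
|Z(\zeta)|\le C|s|e^{(a-2)\nu}\X\qquad\text{on }\C+[-\omega,\omega],\ \nu\ge0.\eqno(5.8)
$$

{\bf Step 4. Extension to the half-plane.} Let $\Re z=\kappa+L$. The function $z(\zeta)$ is even, $2\pi$-periodic and surjective. By (5.3) we may therefore write $z=z(\zeta)$ with $\nu\ge0$ and $|\Re\zeta-\varphi(\nu)|\le\frac\pi2$. Then $\Lambda(\zeta)=L$ and $1+L\le C|s|e^\nu$.

Suppose that $\zeta$ lies to the right of $\C+\omega$. Then $-2\omega_0\le\Re\zeta\le\pi$, so $|P(\zeta)|\ge ce^{2\nu}$ by Lemma 2.2. Equation (4.4) at $\zeta-\omega$ gives
$$
|Z(\zeta)|\le C|Z(\zeta-2\omega)|+Ce^{-2\nu}|R(\zeta-\omega)|.
$$
We repeat this at most $k+1$ times, until the point lies in $\C+[-\omega,\omega]$. All points $\zeta-2j\omega$ that occur lie between $\C-\omega$ and $\zeta$. By (5.3), (5.4) and the concavity of the cosine on $[-\frac\pi2,\frac\pi2]$, they satisfy $\Lambda\ge L\sin\omega_0$. Hence (4.6) and (5.8) yield
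$$
|Z(\zeta)|\le C|s|e^{(a-2)\nu}\X+C(1+L)^{a-2}\X\le C|s|^3(1+L)^{a-2}\X.
$$
If $\zeta$ lies to the left of $\C-\omega$, we use (4.4) at $\zeta+\omega$ and divide by $P(-\zeta)$ instead. If $\zeta$ lies in the strip, (5.8) applies directly. This proves (5.2).\qed

\medskip
Estimate (5.2) loses derivatives. We recover them by interpolation with (3.10).

\medskip\noindent{\bf Lemma 5.2.} {\it One has}
$$
\iint(x+x^{a-1})e^{-\tau}\Psi^2=o(1)\X,\qquad\iint e^{-3\tau/2}\Psi^2\le CT^2\X^{3/2}.\eqno(5.9)
$$

\noindent{\bf Proof.} Fix a point $(t,x)$ of the window, and put $E_0=e^\tau d^{-a}\X$ and $E_1=\delta d^\alpha$. We claim that
$$
\Psi\le C\min\big(E_1,\ E_0^{3/4}E_1^{1/4}\big).\eqno(5.10)
$$
If $E_0\ge E_1$, this follows from (3.10). That case includes all points with $\tau\ge T-1-\kappa$, where $E_0\ge c/\ve$.

So assume $E_0<E_1$ and $\tau<T-1-\kappa$. Take $\varrho\in C_0^\infty((0,1)^2)$ with integral $1$ and with vanishing moments of orders $1,\dots,17$. For $0<h\le1$ let
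$$
\varrho_h(t',x')=\frac1{h^2d}\,\varrho\Big(\frac{t'-t}{h},\frac{x'-x}{hd}\Big).
$$
On its support $\vartheta=1$. By Taylor's formula and (3.10), the averages of $\psi/d$, $\psi_x$ and $\psi_t$ against $\varrho_h$ differ from their values at $(t,x)$ by at most $Ch^{18}E_1$.

To estimate the averages, put $L=1/d-1$. Then $Lx'\le2$ on the support of $\varrho_h$. The Fourier transform of $e^{t'+(\kappa+L)x'}\varrho_h$ at $(\lambda_1,\lambda_2)$ is therefore bounded by $Ce^\tau(1+h|\lambda_1|+hd|\lambda_2|)^{-6}$. Parseval's formula and (5.2) give
$$
\Big|\iint\psi\varrho_h\Big|\le Ce^\tau h^{-5}d^{-1}\cdot d^{2-a}\X=Ch^{-5}dE_0.
$$
Moving one derivative from $\psi$ to $\varrho_h$ costs at most a factor $C/(hd)$. Hence
$$
\Psi\le C\big(h^{18}E_1+h^{-6}E_0\big).
$$
The choice $h^{24}=E_0/E_1$ proves (5.10).

From (5.10) we get both $\Psi^2\le CE_0E_1$ and $\Psi^2\le CE_0^{3/2}$. Consequently the first integral in (5.9) is at most
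$$
C\delta\X\iint(x+x^{a-1})d^{\alpha-a}\le CT^3\delta\X.
$$
The second is at most $C\X^{3/2}\iint d^{-3a/2}\le CT^2\X^{3/2}$, because $a\le\frac12$.\qed

\section*{\S 6. Estimates of the flow behind the shock}

Let $\Omega_j=\Omega\cap\{x<j\}$. We first estimate $V$ without a weight at the tip.

\medskip\noindent{\bf Lemma 6.1.} {\it One has}
$$
\iiint e^{-\tau}|V|^2+\int_0^{T+1}e^{-t}\|V_t\|^2_{L^2(\Omega_3)}dt=o(1)\X.\eqno(6.1)
$$

\noindent{\bf Proof.} Multiply (3.7) by $\vartheta e^{-3\tau/2}$ and integrate by parts. Nothing comes from $x=0$, since $|\bar q|\le Cx$. By (3.9), $\bar\eta(0,x)\le C\ve^2x$. Using (3.12), we obtain
$$
\iint\vartheta e^{-3\tau/2}(\bar\eta+\kappa\bar q)\le C\ve^2+C\iint e^{-3\tau/2}\Psi^2.
$$
By (3.6), (3.12) and (5.9),
$$
\mathcal J:=\iiint e^{-3\tau/2}|V|^2\le CT^2\X^{3/2}.
$$
H\"older's inequality and (3.10) then give
$$
\iiint e^{-\tau}|V|^2\le C\mathcal J^{2/3}(T^3\delta^2)^{1/3}=o(1)\X.
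$$
On each time interval $I$ of length one, interpolate between $L^2(I)$ and $H^3(I)$. With (3.10) this gives
$$
\int_I\|V_t\|_{L^2(\Omega_3)}^2\le C\delta^{2/3}\Big(\int_I\|V\|^2_{L^2(\Omega_3)}\Big)^{2/3}.
$$
We multiply by $\sup_Ie^{-t}$ and sum over the intervals covering $[0,T+1]$. The result is at most $CT\delta^{2/3}\mathcal J^{2/3}=o(1)\X$.\qed

\medskip
Near the tip the pressure satisfies an elliptic equation, up to time derivatives and quadratic terms. This lets us insert the singular weight.

\medskip\noindent{\bf Lemma 6.2.} {\it One has}
$$
\int_0^{T+1}e^{-t}\int_{\Omega_2}x^{a-2}p'(V)^2\,dydxdt=o(1)\X.\eqno(6.2)
$$

\noindent{\bf Proof.} Since $V_t$ is bounded, (3.2) implies that for almost every $t$
\begin{align}
&\int_\Omega\big\{(A_1V+Q_1)\cdot\Phi_x+(A_2V+Q_2)\cdot\Phi_y-\p_t\big((1+\phi)V\big)\cdot\Phi\big\}\notag\\
&\qquad=\int\big(\psi_t[W]+\psi_x[F_1]\big)\cdot\Phi|_{y=x\tan\sigma}\,dx.\tag{6.3}
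\end{align}
This holds for all $\Phi(x,y)\in C^1$ that vanish for $x\ge3$ and whose third component vanishes on the wall.

Let $f\in C_0^\infty(\Omega_2)$, and let $v$ be given by Lemma 2.4. Define $\Phi^0$ by
$$
\Phi^0\cdot V=Mv_x\,p'(V)-\nabla v\cdot u'(V).
$$
Its third component is $-v_y$, which vanishes on the wall. By (3.5),
$$
A_1V\cdot\Phi^0_x+A_2V\cdot\Phi^0_y=-(b^2v_{xx}+v_{yy})\,p'(V)=-f\,p'(V).
$$
Take $\Phi=\varrho_1(x)\Phi^0$ in (6.3), where $\varrho_1=1$ for $x\le2$ and $\varrho_1=0$ for $x\ge3$. By (3.3) and (3.10), $|Q|\le C\delta|V|$ and $|\p_t((1+\phi)V)|\le C(|V|+|V_t|)$. We obtain
\begin{align*}
\Big|\int_\Omega fp'(V)\Big|\le{}&C\int_{\Omega_3}\big\{\delta|V||\nabla^2v|+(|V|+|V_t|)|\nabla v|\big\}\\
&+C\int_0^3\Psi\,|\nabla v(x,x\tan\sigma)|\,dx.
\end{align*}
The Cauchy--Schwarz inequality, Lemma 2.4 and duality now give
$$
\int_{\Omega_2}x^{a-2}p'(V)^2\le C\int_{\Omega_3}\big(\delta^2x^{a-2}|V|^2+|V|^2+|V_t|^2\big)+C\int_0^3x^{a-1}\Psi^2dx.
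$$
Multiply by $e^{-t}$ and integrate. The first term contributes at most $C\delta^2\N$. The others are $o(1)\X$ by (6.1) and (5.9).\qed

\medskip\noindent{\bf Proposition 6.3.} {\it One has $\N=o(1)\ve$.}

\medskip\noindent{\bf Proof.} Let $\varrho_2(x)\ge0$ be smooth, equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. Multiply (3.7) by $\vartheta e^{-t}x^{a-1}\varrho_2$ and integrate by parts. Again nothing comes from $x=0$, because $x^{a-1}\bar q=O(x^a)$.

On the right-hand side, the initial term is $O(\ve^2)$, and the terms with a derivative of $\vartheta$ are $O(\ve^{3/2})$ by (3.12). The term with $\Psi^2$ is $o(1)\X$ by (5.9), and the term with $\varrho_2'$ is $o(1)\X$ by (6.1). Hence
$$
\iint\vartheta e^{-t}\varrho_2\big(x^{a-1}\bar\eta+(1-a)x^{a-2}\bar q\big)\le o(1)\X.
$$
Now use $\bar\eta\ge0$, the second inequality in (3.6), Lemma 6.2 and (3.12). We get
$$
\iiint_{x<1}e^{-\tau}x^{a-2}|V|^2=o(1)\X.
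$$
Together with (6.1) and (5.9), this shows that $\N=o(1)\X=o(1)(\ve+\N)$. Since $\N$ is finite, the proposition follows.\qed

\section*{\S 7. Proofs of Theorem 3.1 and Theorem 1.1}

\noindent{\bf Proof of Theorem 3.1.} Suppose that an attached solution exists, and take $s=1$, $\zeta=i\nu$. Then $\Lambda_0=b^{-2}\cosh\nu$. By (4.5) and Proposition 6.3,
$$
|R(i\nu)-\ve R_*(i\nu)|\le o(1)\,\ve\,e^{a|\nu|}.
$$
By Lemma 2.3, $\cosh k\nu/G(i\nu)\le Ce^{-\lambda|\nu|}$, and $a<\lambda$. The solvability condition (5.1) therefore gives
$$
\int_{\mathbb R}\frac{\cosh k\nu}{G(i\nu)}R_*(i\nu)\,d\nu=o(1).
$$
On the other hand, $p'(V_*)=(\gamma-1)v_*$ and $u'(V_*)=0$. By (4.1) and (3.8), the integral on the left equals
$$
\frac{2(\gamma-1)b^2}{[p]}\int_\Omega v_*\mathcal K.
$$
This is a positive number independent of $\mu$, which is a contradiction for large $\mu$.\qed

\medskip\noindent{\bf Proof of Theorem 1.1.} Let $\mathscr O_\mu$ be the set of $V_0\in\mathscr V$ that satisfy (3.9). It is open. Put
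$$
\mathscr G=\bigcap_{n\ge2}\ \bigcup_{\mu\ge n}\mathscr O_\mu.
$$
An element of $\mathscr G$ satisfies (3.9) for arbitrarily large $\mu$. By Theorem 3.1 it admits no attached solution, for any choice of constants.

It remains to show that each union is dense. The elements of $\mathscr V$ vanish to infinite order at the origin, so those that vanish in a neighbourhood of the origin are dense. Let $V_1$ be one of them. Since $T/\mu\to0$, the function $V_1+\ve V_*(\mu x,\mu y)$ belongs to $\mathscr O_\mu$ for large $\mu$. It tends to $V_1$ in $\mathscr V$, because $\ve\mu^j\to0$ for every $j$. By Baire's theorem $\mathscr G$ is a dense $G_\delta$ set.

The same argument works in the closed subspace of data $(0,0,0,v_0)$, which contains the functions $V_*(\mu x,\mu y)$ for large $\mu$.\qed

\medskip\noindent{\bf Proof of Corollary 1.2.} In the frame of the reflection point, the state behind the incident shock is a uniform supersonic stream. The reflected shock turns it parallel to the wall. Take this stream as $W_-$. A continuation of the regular reflection would then be an attached solution, and Theorem 1.1 excludes it.\qed

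\section*{Appendix}

\noindent{\bf Lemma A.1.} {\it With the notation of \S4,}
$$
\ell\cdot\big(s[W]+z(\zeta-\omega)[F_1]\big)=[p]\,s^2b^{-4}P(\omega-\zeta).\eqno(A.1)
$$

\noindent{\bf Proof.} Let $\mathbf n=(\sin\sigma,-\cos\sigma)$ and $\mathbf t=(\cos\sigma,\sin\sigma)$, and put $\xi_n=\xi\cdot\mathbf n$, $\xi_t=\xi\cdot\mathbf t$. The two velocities are $u_+=m\mathbf n+w\mathbf t$ and $u_-=(m+J)\mathbf n+w\mathbf t$, where $\rho_-(m+J)=m$ and $[p]=mJ$. The normal flux has no jump, so
$$
[F_1]=\cos\sigma\,\big(w[W]+[p](0,\mathbf t,w)\big).
$$
Also $z(\zeta-\omega)\cos\sigma=\xi_t$. Put $s_1=s+w\xi_t=s_0-m\xi_n$ and $s_2=\xi_n-ms_0$. The left side of (A.1) is then
$$
s_1\,\ell\cdot[W]+[p]\,\xi_t\,\ell\cdot(0,\mathbf t,w).
$$

For $V=(V_1,V_2,V_3,V_4)$ we have
$$
u'(V)=(V_2,V_3)-V_1u_+,\qquad p'(V)=(\gamma-1)\big(V_4-MV_2+\tfrac12M^2V_1\big).
$$
It follows that $p'(0,\mathbf t,w)=0$ and $u'(0,\mathbf t,w)=\mathbf t$. Moreover
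$$
u'([W])=-\rho_-J\mathbf n,\qquad p'([W])=[p]-\tfrac{\gamma-1}2\rho_-J^2=[p]\,g_0,
$$
where $g_0=1-\frac{\gamma-1}2(1-\rho_-)$. So the left side of (A.1) equals
$$
[p]\Big\{s_1\Big(g_0s_0+\frac{\rho_-}{m}\xi_n\Big)-\xi_t^2\Big\}.
$$
The definitions of $s_1,s_2$ and the relation $s_0^2=\xi_n^2+\xi_t^2$ give
$$
b_n^2s_0=s_1+ms_2,\qquad b_n^2\xi_n=s_2+ms_1,\qquad b_n^2\xi_t^2=s_1^2-s_2^2.
$$
By (2.1), $g_0m+\rho_-/m=2m$ and $g_0+\rho_--1=B$. The expression therefore becomes
$$
[p]\,b_n^{-2}\big(s_2^2+2ms_1s_2+Bs_1^2\big)=[p]\,b_n^{-2}(s_2+g_1s_1)(s_2+g_2s_1).
$$
Finally, (2.2) and (4.1) give
$$
s_1=\frac{sb_n}{b^2}\big(b_n+w\cos(\omega-\zeta)\big),\qquad s_2=\frac{sb_n}{b}\sin(\omega-\zeta).
$$
Comparison with (2.4) proves (A.1).\qed

\end{document}
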